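\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\skel}{Skel}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ev}{ev}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}

\title{A characterization of all simplicial spheres with $g_k=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novik and Zheng (2026) classified the $(d-1)$-spheres with $g_k=1$ whose missing faces have dimension at most $d-k$, except when $d=2k\geq 8$ and there is no missing $k$-face. We settle that case and also remove the hypothesis on missing faces. For all $k\geq2$ and $d\geq2k$, a $(d-1)$-sphere has $g_k=1$ exactly when it bounds a homology ball whose interior faces of dimension at most $d-k$ all contain one interior vertex, the link of which is one of three explicit types of joins. In particular, a $(2k-1)$-sphere with $g_k=1$ and no missing face of dimension $\geq k$ is a join of three boundaries of simplices. This answers a question of Novik and Zheng. We also obtain the cell decomposition they conjectured, apart from its condition on intersections of cells, which we show can fail for every $k\geq3$.
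\end{abstract}

\section{Introduction}

Which spheres exceed the generalized lower bound by exactly one face? Throughout, a \emph{sphere} is a simplicial $\Z/2\Z$-homology sphere. By the $g$-theorem \cite{Stanley80,Adiprasito,PP,APP,KX}, a $(d-1)$-sphere satisfies $g_k\geq0$ for $k\leq d/2$. The case of equality is understood. Kalai \cite{Kalai} treated $k=2$. Murai and Nevo \cite{MN}, confirming a conjecture of McMullen and Walkup \cite{MW}, showed that $g_k=0$ exactly when the sphere is \emph{$(k-1)$-stacked}, that is, when it bounds a homology $d$-ball with no interior face of dimension $\leq d-k$.

Nevo and Novinsky \cite{NN} described all spheres with $g_2=1$. For larger $k$, the strongest results we know of are those of Novik and Zheng \cite{NZ}; see \cite{NZ2} for related lower bounds. Write $S(j,d-1)$ for the class of $(d-1)$-spheres with no missing face of dimension greater than $j$. Novik and Zheng classified the members of $S(d-k,d-1)$ with $g_k=1$ in three cases: $d\geq2k+1$; $d=2k$ and a missing $k$-face exists; and $d=2k=6$ \cite[Theorems 4.1 and 5.6]{NZ}. For $k\geq4$ they asked whether a member of $S(k-1,2k-1)$ with $g_k=1$ must be a join of boundaries of simplices \cite[Question 6.3]{NZ}. For spheres with arbitrary missing faces they proposed a cell decomposition, known only for $k=2$ \cite[Conjecture 6.1]{NZ}.

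This paper characterizes all spheres with $g_k=1$. Let $k\geq2$ and $d\geq2k$, and let $\partial\sigma^i$ be the boundary of an $i$-simplex. Let $\J(k,d)$ consist of the following $(d-1)$-spheres:
\begin{itemize}
\item[(I)] $\partial\sigma^{d-k}*\Gamma$, where $\Gamma$ is any $(k-1)$-sphere;
\item[(II)] $\partial\sigma^j*\partial\sigma^{d-j}$, where $k<j\leq d/2$;
\item[(III)] (only if $d=2k$) $\partial\sigma^{i_1}*\partial\sigma^{i_2}*\partial\sigma^{i_3}$, where $i_1+i_2+i_3=2k$ and $i_1,i_2,i_3\leq k-1$.
\end{itemize}
Say that a $(d-1)$-sphere $\Delta$ is \emph{$(k-1)$-stacked over} a sphere $\Sigma$ if $\Delta$ is the boundary of a rational homology $d$-ball that has an interior vertex $z$ with link $\Sigma$, and in which every interior face of dimension $\leq d-k$ contains $z$. We prove the following.
\begin{enumerate}
\item An arbitrary $(d-1)$-sphere has $g_k=1$ if and only if it is $(k-1)$-stacked over a member of $\J(k,d)$; see Theorem~\ref{thm:main}.
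\item The members of $S(d-k,d-1)$ with $g_k=1$ are precisely the members of $\J(k,d)$; see Theorem~\ref{thm:prime}. Thus \cite[Question 6.3]{NZ} has a positive answer.
\item Three of the four properties required in \cite[Conjecture 6.1]{NZ} can always be achieved. For every $k\geq3$ and $d\geq2k$ there is a sphere for which all four cannot; see Theorem~\ref{thm:conj}.
\end{enumerate}
The conjecture also has a supplementary clause on polytopality, which we do not settle; see Section~6.

The main case is $d=2k$. There we turn multiplication by linear forms into self-adjoint operators on the middle degree of an artinian reduction. If these operators commute, their joint eigenvalues give the facets of the required ball. When $g_k=1$, the Jacobi identity shows that they can be chosen to commute unless the unique affine $k$-stress is a form in at most two variables. That exception produces the joins of type (III).

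Several ideas are borrowed. Commuting multiplication operators come from the theory of moment matrices and cubature \cite{CF,DST,LM}. Our use of the Jacobi identity is modeled on Thomas's derivation of the Codazzi equations from the Gauss equations \cite{Thomas}. Expansions of the degree map as a sum of evaluations appear in \cite{KX}. The plan of proving that a complex is a ball by first proving that it is Cohen--Macaulay is that of \cite{MN}. In the two-variable case we use the GM-MDS theorem of Lovett \cite{Lovett} and Yildiz and Hassibi \cite{YH}.

Section~2 collects background and some first consequences. Section~3 gives two ways of filling a sphere with a ball. The main results are proved in Sections~4 and~5, and Section~6 lists open problems.

\section{Preliminaries}

From now on $k\geq2$, $d\geq2k$, and $\Delta$ is a $(d-1)$-sphere with vertex set $V$. We refer to \cite{Stanley96} for standard facts about face rings, including the theorems of Reisner and Macaulay.

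\subsection{Balls and face numbers}

We write $\overline G$ for the simplex on a set $G$, $\Delta[W]$ for the subcomplex induced on $W$, and $\skel_j$ for the $j$-skeleton. A \emph{missing $j$-face} is a minimal nonface of size $j+1$. Put
\[\Delta(j)=\{G\subseteq V:\skel_j(\overline G)\subseteq\Delta\}.\]
A \emph{ball with boundary $\Delta$} is a pure $d$-dimensional complex $B\supseteq\Delta$ such that, over $\Q$, the link in $B$ of each face of $\Delta$ is acyclic and the link of each other face $G$ has the homology of a $(d-|G|)$-sphere. The faces in $B\setminus\Delta$ are \emph{interior}. These conventions on spheres and balls agree with those of \cite{NZ}.

\begin{theorem}[{\cite{MN}; see \cite[Theorem 2.6]{NZ}}]\label{thm:MN}
If $1\leq j\leq d/2$ and $g_j(\Delta)=0$, then $\Delta$ is $(j-1)$-stacked.
\end{theorem}

The $h$-polynomial of an $(n-1)$-dimensional complex $\Lambda$ is $h(\Lambda)=\sum_jh_jt^j=\sum_{G\in\Lambda}t^{|G|}(1-t)^{n-|G|}$. We set $g_j=h_j-h_{j-1}$ and $g(\Delta)=\sum_{j\leq d/2}g_jt^j$. For a polynomial $q$ and a set $G$, let
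\[q^*(t)=t^{d+1}q(1/t),\qquad w(G)=t^{|G|}(1-t)^{d+1-|G|}.\]
The Dehn--Sommerville relations give $h(\Delta)^*=t\,h(\Delta)$ and
\begin{equation}\label{eq:DS}
(1-t)h(\Delta)=g(\Delta)-g(\Delta)^*.
\end{equation}
Let $B$ be a $d$-dimensional complex that is Cohen--Macaulay over $\Q$, and let $\beta(G)=\dim\widetilde H_{d-|G|}(\lk(G,B);\Q)$. By Reisner's theorem, $\beta(G)=\sum_{G\subseteq G'\in B}(-1)^{d+1-|G'|}$. Exchanging the order of summation gives
\begin{equation}\label{eq:beta}
\sum_{G\in B}\beta(G)w(G)=\sum_{G'\in B}(t-1)^{d+1-|G'|}=h(B)^*.
\end{equation}
In particular, if $B$ is a ball with boundary $\Delta$, then
\begin{equation}\label{eq:ball}
\sum_{G\in B\setminus\Delta}w(G)=h(B)^*\qquad\text{and}\qquad h(B)-h(B)^*=(1-t)h(\Delta).
\end{equation}

\begin{lemma}\label{lem:count}
Let $k\leq m\leq d/2$, and suppose that $\Delta$ is $(m-1)$-stacked over $\Sigma$. Then $g(\Delta)-g(\Sigma)$ has nonnegative coefficients and degree less than $m$. If its degree is less than $k$, then $\Delta$ is $(k-1)$-stacked over $\Sigma$.
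\end{lemma}

\begin{proof}
Let $B$ and $z$ be as in the definition, and put $q=h(B)-h(\Sigma)$. Since $z*\Sigma\subseteq B$ are Cohen--Macaulay complexes of the same dimension, $q$ has nonnegative coefficients. By \eqref{eq:ball}, $q^*$ is the sum of $w(G)$ over the interior faces $G$ not containing $z$. So, for any $j$, all interior faces of dimension $\leq d-j$ contain $z$ if and only if $q$ has degree less than $j$. In particular $q$ has degree less than $m$. Comparing terms of degree $\leq d/2$ in $(1-t)h(\Delta)=(1-t)h(\Sigma)+q-q^*$ now gives $q=g(\Delta)-g(\Sigma)$.
\end{proof}

The $h$-polynomial is multiplicative under joins. Hence a sphere $\Sigma\in\J(k,d)$ satisfies
\begin{equation}\label{eq:joins}
\begin{aligned}
g_i(\Sigma)&=h_i(\Gamma)\ \text{ for } i\leq k&&\text{in type (I)},\\
g_i(\Sigma)&=1\ \text{ for } i\leq j&&\text{in type (II)},\\
g_{k-1}(\Sigma)&=3,\quad g_k(\Sigma)=1&&\text{in type (III)}.
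\end{aligned}
\end{equation}
In all three types, $g_k(\Sigma)=1$ and $\Sigma\in S(d-k,d-1)$.

\subsection{The Stanley--Reisner ring}

Let $p=(p_{i,v})_{0\leq i\leq d,\,v\in V}$ be a matrix of indeterminates, let $\F$ be the algebraic closure of $\Q(p)$, and let $P=\F[x_v:v\in V]$. Put $x_G=\prod_{v\in G}x_v$ and
\[\theta_i=\sum_{v\in V}p_{i,v}x_v,\qquad\Theta=(\theta_1,\dots,\theta_d),\qquad\ell=\theta_0.\]
For a complex $\Lambda$ with vertices in $V$, let $I_\Lambda=(x_G:G\subseteq V,\ G\notin\Lambda)$ and
\[\F[\Lambda]=P/I_\Lambda,\qquad A(\Lambda)=\F[\Lambda]/(\Theta),\qquad R(\Lambda)=A(\Lambda)/(\ell).\]
In degrees $\leq j$ these rings depend only on the faces of size $\leq j$. We abbreviate $A=A(\Delta)$ and $R=R(\Delta)$. Then $\dim A_j=h_j(\Delta)$, and there is an isomorphism $\deg:A_d\to\F$ for which the pairings $A_j\times A_{d-j}\to\F$, $(a,b)\mapsto\deg(ab)$, are perfect.

\begin{theorem}[{\cite{PP,APP}, \cite[Theorems 1.2 and 1.3]{KX}}]\label{thm:HL}
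For $j\leq d/2$, the map $\ell^{d-2j}:A_j\to A_{d-j}$ is bijective. Consequently, the Hilbert series of $R$ is $g(\Delta)$. The same holds if $\Q$ is replaced by $\Z/2\Z$ in the definition of $\F$.
\end{theorem}

In \cite{KX} this is proved for the form $\sum_vx_v$, which implies it for the generic form $\ell$. We need characteristic two only in Lemma~\ref{lem:stacked}. We also use three standard facts.
\begin{itemize}
\item[(F1)] If $\Lambda\subseteq\Lambda'$, $\Lambda$ is Cohen--Macaulay of dimension $d-1$, and $M=\ker(\F[\Lambda']\to\F[\Lambda])$, then $0\to M/\Theta M\to A(\Lambda')\to A(\Lambda)\to0$ is exact. Indeed, $\Theta$ is regular on $\F[\Lambda]$.
\item[(F2)] Let $K$ have dimension $\leq d$, and let $M$ be $\F[K]$ or $\ker(\F[K]\to\F[\Sigma])$ for a $(d-1)$-dimensional subcomplex $\Sigma$. Then $M$ is a finite $\F[\Theta,\ell]$-module whose rank is the number $f_d(K)$ of $d$-faces. If $\dim_\F M/(\Theta,\ell)M=f_d(K)$, then $M$ is free over this ring, and so is zero or Cohen--Macaulay of Krull dimension $d+1$.
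\item[(F3)] If $R(\Lambda)_j=0$ for some $j$, then $\dim\Lambda\leq d$. Indeed, a face of size $d+2$ gives a surjection from $R(\Lambda)$ onto a polynomial ring in one variable.
\end{itemize}

The second assertion of the next lemma and its argument are taken from the proof of \cite[Lemma 4.6]{NZ}.

\begin{lemma}\label{lem:star}
Let $d=2k$. Then $R(\st(v))_k=0$ for every vertex $v$. If $g_k(\Delta)=1$, then the missing $k$-faces of $\Delta$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Eliminating $x_v$ by means of $\theta_d$ identifies $A(\st(v))$ with the generic artinian reduction for the $(2k-2)$-sphere $\lk(v)$, and $\ell$ with a further generic form. So $\ell:A(\st(v))_{k-1}\to A(\st(v))_k$ is bijective by Theorem~\ref{thm:HL}.

Suppose $v$ lies in two missing $k$-faces $\tau,\tau'$, and let $\Lambda=\st(v)\cup\{\tau\setminus v,\tau'\setminus v\}\subseteq\Delta$. By (F1), $\dim A(\Lambda)_k=\dim A(\Lambda)_{k-1}+2$. Hence $g_k(\Delta)\geq\dim R(\Lambda)_k\geq2$.
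\end{proof}

When $g_k(\Delta)=1$, define
\[N=\{x\in P_1:xR_{k-1}=0\},\qquad r=\dim P_1/N.\]
Note that $\theta_0,\dots,\theta_d\in N$. In the language of \cite{Lee,NZ}, $r$ is the number of essential variables of the unique affine $k$-stress.

\begin{lemma}\label{lem:r}
Suppose $g_k(\Delta)=1$ and $\dim\Delta(k-1)\leq d$. Then $r\geq2$ and $R(\Delta(k-1))_{k+1}=0$. This also holds in characteristic two.
\end{lemma}

\begin{proof}
We have $r\geq1$ because $R_k\neq0$. If $r=1$, then $N$ consists of the linear forms vanishing at some nonzero $\xi\in\F^V$. The functional $P_k\to R_k\cong\F$ kills $NP_{k-1}$, so it is a nonzero multiple of evaluation at $\xi$. It also kills $(I_\Delta)_k$, so the support of $\xi$ is a face of $\Delta(k-1)$. Since $\theta_0,\dots,\theta_d$ vanish at $\xi$, this face has at least $d+2$ elements, a contradiction.

Now let $R'=R(\Delta(k-1))$, which agrees with $R$ in degrees $\leq k$. Suppose $\varphi$ is a nonzero functional on $R'_{k+1}$. As $\dim R_k=1$, the $x\in P_1$ with $\varphi(xR_k)=0$ form a hyperplane. Take $x$ in this hyperplane and $x'$ outside it. For $a\in R_{k-1}$ we have $\varphi(x'\cdot xa)=\varphi(x\cdot x'a)=0$, so $xa=0$. Thus $r\leq1$, a contradiction.
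\end{proof}

\begin{lemma}\label{lem:stacked}
Suppose that $g_k(\Delta)=1$ and that $\Delta$ is $k$-stacked. If $d=2k$, suppose also that $\dim\Delta(k-1)\leq d$. Then $\Delta$ is $(k-1)$-stacked over a sphere of type \textup{(I)}.
\end{lemma}

\begin{proof}
Let $B$ be a ball with boundary $\Delta$ and no interior face of size $\leq d-k$. By \eqref{eq:ball}, $h(B)$ has degree $\leq k$, it equals $g(\Delta)$, and $B$ has exactly $h_k(B)=1$ interior face $\tau$ of dimension $d-k$. Subdivide $B$ stellarly at $\tau$ with a new vertex $z$. The result is a ball with boundary $\Delta$ whose interior faces of dimension $\leq d-k$ all contain $z$. The link of $z$ is $\partial\overline\tau*\Gamma$, where $\Gamma=\lk(\tau,B)$ is a $\Q$-homology $(k-1)$-sphere.

It remains to see that $\Gamma$ is a homology sphere over $\Z/2\Z$. Work in characteristic two. We have $R(B)_j=R_j$ for $j\leq d-k$. Also $R(B)_{k+1}=0$: for $d>2k$ because $g(\Delta)$ has degree $k$, and for $d=2k$ by Lemma~\ref{lem:r}, since $B\subseteq\Delta(k-1)$. Thus $\dim R(B)=\sum_jh_j(B)=f_d(B)$, and $B$ is Cohen--Macaulay over $\Z/2\Z$ by (F2). Each link in $\Gamma$ therefore has reduced $\Z/2\Z$-homology only in its top dimension, and its Euler characteristic shows that this homology is one-dimensional.
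\end{proof}

\subsection{Cycles and evaluations}

We recall the correspondence between top-degree functionals and cycles; compare \cite{Lee,KX}. For an ordered $d$-subset $G\subseteq V$, let $[G]$ be the oriented simplex and let $\det(G)=\det(p_{i,v})_{1\leq i\leq d,\,v\in G}$. The product $\det(G)[G]$ does not depend on the order. For a functional $\varphi$ on $P_d$ that kills $(\Theta)_d$, define
\[\cyc(\varphi)=\sum_{|G|=d}\varphi(x_G)\det(G)[G].\]
This is a cycle. Indeed, for $|\rho|=d-1$ the coefficient of $[\rho]$ in its boundary is $\pm\varphi\big(x_\rho\sum_v\det(\rho,v)x_v\big)$, and the inner sum is a linear combination of $\theta_1,\dots,\theta_d$. There are two examples to keep in mind.

First, let $\varphi\neq0$ factor through $A(\Sigma)_d$ for a $(d-1)$-sphere $\Sigma$. The facet monomials span $A(\Sigma)_d$, so $\cyc(\varphi)$ is a nonzero cycle on $\Sigma$. It therefore involves every facet of $\Sigma$.

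Second, for a $(d+1)$-set $U\subseteq V$, let $\xi_U\in\F^V$ be the unique vector supported on $U$ with $\Theta(\xi_U)=0$ and $\ell(\xi_U)=1$. All its coordinates in $U$ are nonzero. Write $\ev_U(f)=f(\xi_U)$. Then $\cyc(\ev_U)$ is a nonzero multiple of $\partial[U]$.

\section{The filling lemmas}

We begin with a criterion for recognizing a ball, and a source of facets for it.

\begin{lemma}\label{lem:ball}
Let $B$ be a $d$-dimensional complex, Cohen--Macaulay over $\F$, with $h(B)-h(B)^*=(1-t)h(\Delta)$. Suppose that some $d$-chain $\gamma$ of $B$ involves every facet of $B$ and has $\partial\gamma=\cyc(\deg)$. Then $B$ is a ball with boundary $\Delta$.
\end{lemma}

\begin{proof}
The hypothesis on $\gamma$ gives $\Delta\subseteq B$. For $G\in B\setminus\Delta$, no face in $\partial\gamma$ contains $G$, so the terms of $\gamma$ containing $G$ give a nonzero top-dimensional cycle of $\lk(G,B)$. Thus $\beta(G)\geq1$. By \eqref{eq:beta} and the hypothesis on $h(B)$,
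\[\sum_{G\in B}\beta(G)w(G)=h(B)-(1-t)h(\Delta)=\sum_{G\in B\setminus\Delta}w(G).\]
Setting $t=1/2$ shows that $\beta=1$ on $B\setminus\Delta$ and $\beta=0$ on $\Delta$. Reisner's theorem finishes the proof.
\end{proof}

If $x\mapsto T_x$ is a linear map from $P_1$ to a space of commuting operators and $f\in P$, we write $f(T)$ for the result of substituting $T_{x_v}$ for $x_v$ in $f$.

\begin{lemma}\label{lem:points}
Let $\Lambda$ be a complex on $V$ of dimension $\leq d$. Let $H$ be a finite-dimensional space with a nondegenerate symmetric bilinear form, and let $T_x$, $x\in P_1$, be commuting self-adjoint operators on $H$, linear in $x$. Suppose $u\in H$ is such that the map $P\to H$, $f\mapsto f(T)u$, is onto and kills $I_\Lambda+(\Theta,\ell-1)$. Then there are a set $\U$ of $d$-faces of $\Lambda$ with $|\U|=\dim H$ and nonzero scalars $c_U$ such that
\[\langle f(T)u,u\rangle=\sum_{U\in\U}c_Uf(\xi_U)\qquad\text{for all }f\in P.\]
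\end{lemma}

\begin{proof}
A zero of $I_\Lambda+(\Theta,\ell-1)$ is a nonzero vector that is supported on a face of $\Lambda$ and killed by $\Theta$. So it is $\xi_U$ for a $d$-face $U$. Inverting $x_U$ turns $\F[\Lambda]$ into the Laurent polynomial ring on $U$, in which $\Theta,\ell-1$ generate the maximal ideal of $\xi_U$. Hence $\F[\Lambda]/(\Theta,\ell-1)$ is a product of copies of $\F$, one for each $d$-face.

The kernel of $P\to H$ is an ideal, so $H$ is identified with a quotient $\F^{\U}$ of this product. The functional $f\mapsto\langle f(T)u,u\rangle$ is thus of the form $\sum_{U\in\U}c_U\ev_U$. Since $\langle f(T)u,f'(T)u\rangle=\sum c_Uf(\xi_U)f'(\xi_U)$ is nondegenerate on $H$, no $c_U$ vanishes.
\end{proof}

Let $d\in\{2k,2k+1\}$. By Theorem~\ref{thm:HL}, the form $\langle b,b'\rangle=\deg(\ell^{d-2k}bb')$ on $A_k$ is nondegenerate. A \emph{multiplication family} is a linear map $x\mapsto T_x$ from $P_1$ to the self-adjoint operators on $A_k$ such that
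\[T_\ell=\mathrm{id},\qquad T_{\theta_1}=\dots=T_{\theta_d}=0,\qquad T_x(\ell a)=xa\quad(a\in A_{k-1}).\]
If $d=2k+1$, we also require $\ell\,T_xb=xb$ for all $b\in A_k$.

\begin{lemma}\label{lem:commuting}
Let $d\in\{2k,2k+1\}$ and $\Lambda=\Delta(d-k-1)$. If $R(\Lambda)_{k+1}=0$ and there is a commuting multiplication family, then $\Delta$ is $k$-stacked.
\end{lemma}

\begin{proof}
Let $u=\ell^k\in A_k$. Induction on $j$ gives $f(T)u=\ell^{k-j}f$ for $f\in P_j$ and $j\leq k$. If $d=2k+1$, then also $\ell f(T)u=f$ for $f\in P_{k+1}$. So $f\mapsto f(T)u$ maps $P$ onto $A_k$ and kills $I_\Lambda+(\Theta,\ell-1)$. For $f\in P_{d-k}$ and $f'\in P_k$ we get
\[\langle(ff')(T)u,u\rangle=\langle f(T)u,f'(T)u\rangle=\deg(ff').\]
By (F3) and Lemma~\ref{lem:points}, $\deg=\sum_{U\in\U}c_U\ev_U$ on $P_d$, where $\U$ consists of $h_k(\Delta)$ faces of $\Lambda$ of dimension $d$ and all $c_U\neq0$.

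Put $B=\bigcup_{U\in\U}\overline U$. Applying $\cyc$ shows that $\cyc(\deg)$ bounds a chain involving every facet of $B$. Thus $\Delta\subseteq B\subseteq\Lambda$, so $R(B)$ has Hilbert series $g(\Delta)$ and total dimension $h_k(\Delta)=f_d(B)$. By (F2), $B$ is Cohen--Macaulay with $h(B)=g(\Delta)$. By \eqref{eq:DS} and Lemma~\ref{lem:ball}, it is a ball with boundary $\Delta$. Finally, $t^{d+1-k}$ divides $h(B)^*$, so by \eqref{eq:ball} there is no interior face of size $\leq d-k$.
\end{proof}

The second way of filling $\Delta$ requires only that we find the skeleton of a suitable sphere inside it.

\begin{lemma}\label{lem:skeleton}
Let $d=2k$, and let $\Sigma\in S(k,2k-1)$ satisfy $\skel_k(\Sigma)\subseteq\Delta$ and $g_k(\Sigma)=g_k(\Delta)$. Then $\Delta$ is $(k-1)$-stacked over $\Sigma$.
\end{lemma}

\begin{proof}
The ideal $I_\Sigma$ is generated in degrees $\leq k+1$. Let $X$ be its image in $A$. Then $A_j/X_j=A(\Sigma)_j$ for $j\leq k+1$, so $X_{k-1}$, $X_k$ and $X_{k+1}$ all have dimension $h_k(\Delta)-h_k(\Sigma)$. By Theorem~\ref{thm:HL}, multiplication by $\ell$ gives isomorphisms $X_{k-1}\to X_k\to X_{k+1}$.

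On $H=X_{k-1}$ define $T_x=\ell^{-1}x$ and $\langle a,b\rangle=\deg(\ell^2ab)$. The $T_x$ are self-adjoint, and they commute because $\ell^2T_xT_{x'}a=xx'a$. Moreover,
\begin{equation}\label{eq:fa}
fa=\ell^jf(T)a\qquad(f\in P_j,\ a\in H).
\end{equation}

\emph{The form on $H$ is nondegenerate.} Otherwise its radical, which is invariant under all $T_x$, contains a common eigenvector $a\neq0$. Say $T_xa=x(\xi)a$ with $\xi\in\F^V$; then $\Theta(\xi)=0$ and $\ell(\xi)=1$. By \eqref{eq:fa}, $\deg(fa)=f(\xi)\deg(\ell^{k+1}a)$ for $f\in P_{k+1}$, and duality in $A$ forces $\deg(\ell^{k+1}a)\neq0$. Since $a$ pairs to zero with $X_{k+1}=\ell^2H$, all of $(I_\Sigma)_{k+1}$ vanishes at $\xi$. Thus $\xi$ is a nontrivial zero of $I_\Sigma+(\Theta)$, which is impossible.

\emph{Splitting the degree map.} Let $u\in H$ satisfy $\langle u,a\rangle=\deg(\ell^{k+1}a)$ for all $a\in H$. By \eqref{eq:fa},
\begin{equation}\label{eq:u}
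\deg(fa)=\langle f(T)u,a\rangle\qquad(f\in P_{k+1},\ a\in H).
\end{equation}
Hence, if $f\in P_{k+1}$ represents $\ell^2b$ with $b\in H$, then $f(T)u=b$. So $f\mapsto f(T)u$ is onto $H$ and kills $(I_\Delta)_{k+1}$. As $T_\ell=\mathrm{id}$, it kills $I_{\Delta(k)}+(\Theta,\ell-1)$. Also $\dim\Delta(k)\leq d$ by (F3), because $R_{k+1}=0$. Let $\U\subseteq\Delta(k)$ and $c_U\neq0$ be given by Lemma~\ref{lem:points}, and consider the functional
\[\varphi=\deg-\sum_{U\in\U}c_U\ev_U\quad\text{on }P_d.\]
Let $f\in(I_\Sigma)_{k+1}$ represent $\ell^2b$, and let $f'\in P_{k-1}$. By \eqref{eq:u},
\[\deg(ff')=\deg(\ell^2f'b)=\langle f'(T)u,f(T)u\rangle=\sum_Uc_U\ev_U(ff').\]
So $\varphi$ factors through $A(\Sigma)_d$. It is nonzero, since otherwise the pairing on $A_k$ would have rank at most $|\U|<h_k(\Delta)$.

\emph{The ball.} Put $K=\Sigma\cup\bigcup_{U\in\U}\overline U$ and $B=K\cup(z*\Sigma)$, where $z$ is a new vertex. We have $\cyc(\deg)=\cyc(\varphi)+\sum c_U\cyc(\ev_U)$. Hence $\Delta\subseteq K$, and, coning $\cyc(\varphi)$ from $z$, we see that $\cyc(\deg)$ bounds a chain involving every facet of $B$. Since $K\subseteq\Delta(k)$, the complexes $K$ and $\Delta$ have the same $k$-skeleton.

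Let $M=\ker(\F[K]\to\F[\Sigma])$. By (F1), $M/\Theta M$ agrees with $X$ in degrees $\leq k+1$. The module $M$ is generated in these degrees, $\ell$ is injective on $X_j$ for $j\leq k$, and $X_{k+1}=\ell X_k$. So $M/(\Theta,\ell)M$ has Hilbert series $q=g(\Delta)-g(\Sigma)$ and total dimension $\dim X_k=|\U|=f_d(K)$. By (F2), $M$ is zero or Cohen--Macaulay of Krull dimension $d+1$. The exact sequence
\[0\to M\to\F[B]\to\F[z*\Sigma]\to0\]
of $P[x_z]$-modules shows that $B$ is Cohen--Macaulay with $h(B)=h(\Sigma)+q$. By \eqref{eq:DS},
\[h(B)-h(B)^*=(1-t)h(\Sigma)+q-q^*=(1-t)h(\Delta).\]
By Lemma~\ref{lem:ball}, $B$ is a ball with boundary $\Delta$. Its interior faces not containing $z$ lie in $K\setminus\Delta$, so they have dimension greater than $k=d-k$.
\end{proof}

\section{Proof of the first main result}

\begin{theorem}\label{thm:main}
Let $k\geq2$ and $d\geq2k$, and let $\Delta$ be any $(d-1)$-sphere. Then $g_k(\Delta)=1$ if and only if $\Delta$ is $(k-1)$-stacked over a member of $\J(k,d)$.
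\end{theorem}

The ``if'' direction follows from Lemma~\ref{lem:count} and \eqref{eq:joins}. The converse reduces to the following case.

\begin{proposition}\label{prop:top}
If $g_k(\Delta)=1$ and $g(\Delta)$ has degree $k$, then $\Delta$ is $(k-1)$-stacked over a member of $\J(k,d)$ of type \textup{(I)} or \textup{(III)}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:top}]
Let $g_k(\Delta)=1$, and let $m$ be the degree of $g(\Delta)$. By Macaulay's theorem, $g_k=\dots=g_m=1$. So $\Delta$ is $(m-1)$-stacked over some $\Sigma\in\J(m,d)$ of type (I) or (III). If $m=k$, we are done.

If $m>k$, Lemma~\ref{lem:count} gives $g_{m-1}(\Sigma)\leq1$. By \eqref{eq:joins}, $\Sigma=\partial\sigma^{d-m}*\Gamma$ with $h_1(\Gamma)=h_{m-1}(\Gamma)\leq1$. Hence $\Gamma=\partial\sigma^m$, and $\Sigma$ is of type (II) in $\J(k,d)$. Now $g(\Delta)-g(\Sigma)$ has degree less than $k$, and Lemma~\ref{lem:count} applies.
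\end{proof}

The rest of this section proves Proposition~\ref{prop:top}, and we assume its hypotheses throughout. Then $L=\ell A_{k-1}$ is a hyperplane in $A_k$. We repeatedly use that an alternating form whose radical contains a hyperplane is zero. In particular, \emph{a skew-adjoint operator on $A_k$ that kills $L$ is zero}.

\subsection{The case $d\geq2k+1$}

If $d\geq2k+2$, then $g_{k+1}(\Delta)=0$, so $\Delta$ is $k$-stacked by Theorem~\ref{thm:MN}.

If $d=2k+1$, then $\ell:A_k\to A_{k+1}$ is bijective and $R(\Delta(k))_{k+1}=R_{k+1}=0$. The operators $T_x=\ell^{-1}x$ form a multiplication family, because $\langle T_xb,b'\rangle=\deg(xbb')$. Since $T_xT_{x'}(\ell a)=\ell^{-1}(xx'a)$, the skew-adjoint operator $[T_x,T_{x'}]$ kills $L$ and so vanishes. By Lemma~\ref{lem:commuting}, $\Delta$ is $k$-stacked.

In both cases Lemma~\ref{lem:stacked} completes the proof.

\subsection{The case $d=2k$: commutators}

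Suppose first that $\Delta(k-1)$ has a face $W$ of size $d+2=2k+2$. By Lemma~\ref{lem:star}, we can partition $W$ into two $(k+1)$-sets $\tau,\tau'$ so that all other $(k+1)$-subsets of $W$ are faces of $\Delta$. Lemma~\ref{lem:skeleton} then applies to $\Sigma=\partial\overline\tau*\partial\overline{\tau'}$, which is of type (I).

So assume from now on that $\Lambda=\Delta(k-1)$ has dimension $\leq d$. By Lemma~\ref{lem:r}, $r\geq2$ and $R(\Lambda)_{k+1}=0$. By Lemmas~\ref{lem:commuting} and~\ref{lem:stacked}, we are done whenever a commuting multiplication family exists.

\begin{lemma}\label{lem:missing}
If $\Delta$ has a missing $k$-face, then there is a commuting multiplication family.
\end{lemma}

\begin{proof}
By (F1), $\dim A(\Lambda)_{k+1}\geq h_{k+1}(\Delta)+1=h_k(\Delta)$. So the surjection $\ell:A_k=A(\Lambda)_k\to A(\Lambda)_{k+1}$ is bijective. Define $T_x=\ell^{-1}x$ using $A(\Lambda)$. Then $\ell T_xb=xb$ also holds in the quotient $A$, and hence
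\[\langle\ell a,T_xb\rangle=\deg(axb)=\langle T_x(\ell a),b\rangle\qquad(a\in A_{k-1},\ b\in A_k).\]
The alternating form $\langle T_xb,b'\rangle-\langle b,T_xb'\rangle$ thus has $L$ in its radical, so $T_x$ is self-adjoint. The other axioms are clear. As in the odd case, $[T_x,T_{x'}]$ is skew-adjoint and kills $L$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:jacobi}
There is a multiplication family with $[T_x,T_n]=0$ for all $x\in P_1$ and $n\in N$. If $r\geq3$, there is a commuting multiplication family.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:HL}, the form is nondegenerate on $L$. So $A_k=L\oplus\F\omega$ with $\omega\perp L$ and $\langle\omega,\omega\rangle=1$. The rule $T_x(\ell a)=xa$ prescribes the bilinear form $\langle T_x\cdot,\cdot\rangle$ on $L\times A_k$, and it is symmetric on $L\times L$. To extend it to a symmetric form on $A_k$ we need only choose $\langle T_x\omega,\omega\rangle$. Any choice that is linear in $x$, equals $1$ at $\ell$, and equals $0$ at $\theta_1,\dots,\theta_d$ gives a multiplication family. Fix one.

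For $x,x'\in P_1$ define linear functions $y(x)$ and $\kappa(x,x')$ on $L$ by
\[y(x)(b)=\langle T_xb,\omega\rangle,\qquad\kappa(x,x')(b)=\langle[T_x,T_{x'}]b,\omega\rangle.\]
We have $y(x)=0$ if and only if $xA_{k-1}\subseteq L$, so $\ker y=N$. The expression $\langle T_xT_{x'}(\ell a),\ell a'\rangle=\deg(xx'aa')$ is symmetric in $x$ and $x'$. Therefore
\[[T_x,T_{x'}]b=\kappa(x,x')(b)\,\omega\qquad(b\in L).\]
In particular, $[T_x,T_{x'}]=0$ if and only if $\kappa(x,x')=0$.

If $T$ is self-adjoint and $C$ is skew-adjoint, then $\langle[T,C]b,b\rangle=2\langle Cb,Tb\rangle$. Apply this with $b\in L$ to the three terms of the Jacobi identity for $T_x,T_{x'},T_{x''}$. We obtain the following identity in the ring of polynomial functions on $L$:
\begin{equation}\label{eq:jacobi}
\kappa(x,x')y(x'')+\kappa(x',x'')y(x)+\kappa(x'',x)y(x')=0.
\end{equation}
We claim that there is a linear functional $c$ on $P_1$ such that
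\begin{equation}\label{eq:c}
\kappa(x,x')=c(x')y(x)-c(x)y(x')
\end{equation}
whenever $x'\in N$, and, if $r\geq3$, for all $x,x'$.

Let $\eta_1,\dots,\eta_r$ be a basis of a complement of $N$. The functions $y_i=y(\eta_i)$ are linearly independent. For $n,n'\in N$, \eqref{eq:jacobi} gives $\kappa(n,n')y_1=0$ and $\kappa(\eta_j,n)y_i=\kappa(\eta_i,n)y_j$. As $r\geq2$, it follows that $\kappa(n,n')=0$ and $\kappa(\eta_i,n)=c(n)y_i$, with a scalar $c(n)$ that is independent of $i$ and linear in $n$. This proves \eqref{eq:c} for $x'\in N$, however $c$ is extended to $P_1$.

Let $r\geq3$, and apply \eqref{eq:jacobi} to $\eta_i,\eta_j,\eta_l$ with $i,j,l$ distinct. Reducing modulo $(y_i,y_j)$ shows that $\kappa(\eta_i,\eta_j)$ lies in the span of $y_i$ and $y_j$. By antisymmetry we may write $\kappa(\eta_i,\eta_j)=c_{ij}y_i-c_{ji}y_j$. The coefficient of $y_iy_l$ in \eqref{eq:jacobi} then gives $c_{ij}=c_{lj}$. Setting $c(\eta_j)=c_{ij}$ for any $i\neq j$ proves the claim.

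Since $T_{\theta_0},\dots,T_{\theta_d}$ are scalars, $c$ vanishes on $\theta_0,\dots,\theta_d$. Let $\pi$ be the orthogonal projection onto $\F\omega$. Then $T_x+c(x)\pi$ is again a multiplication family. As $\pi$ kills $L$, passing to this family replaces $\kappa(x,x')$ by $\kappa(x,x')-c(x')y(x)+c(x)y(x')$. By \eqref{eq:c}, the new family is as required.
\end{proof}

\subsection{The case $d=2k$: two essential variables}

It remains to treat the case where $r=2$ and $\Delta$ has no missing $k$-face. We will find the $k$-skeleton of a sphere of type (III) in $\Delta$. First we find its vertices.

\begin{lemma}\label{lem:support}
If $r=2$, then the set $W=\{v\in V:x_v\notin N\}$ has exactly $d+3$ elements.
\end{lemma}

\begin{proof}
The plane $N^\perp\subseteq\F^V$ is supported on $W$ and lies in the kernel of $p$. Any $d+1$ columns of $p$ are independent, so $|W|\geq d+3$. This plane is defined over $\Q(p)$. Let $e=(e_{vw})$ be its vector of Pl\"ucker coordinates, scaled so that the $e_{vw}$ lie in $\Q[p]$ and have no common factor. We compute their degree in two ways.

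\emph{Rows.} Take the family from Lemma~\ref{lem:jacobi}. For $n\in N$ the self-adjoint operator $T_n$ preserves $L$, so it has $\omega$ as an eigenvector. Since $T_\ell\omega=\omega$, the space $N_0=\{n\in N:T_n\omega=0\}$ has codimension $3$ in $P_1$. The space $X=\sum_{n\in N_0}T_n(A_k)$ is invariant under every $T_x$, and it lies in $\omega^\perp=L$. Write $X=\ell X'$ with $X'\subseteq A_{k-1}$. Then
\[\dim X'=\dim X,\qquad P_1X'\subseteq X,\qquad N_0A_{k-1}\subseteq X.\]
Adjoin new indeterminates $p'=(p'_v)_{v\in V}$ to $\F$, and put $\ell'=\sum p'_vx_v$. Let $N'$ and $e'$ be obtained from $N$ and $e$ by renaming each $p_{0,v}$ as $p'_v$. Thus $N'=\{x:xA_{k-1}\subseteq\ell'A_{k-1}\}$, and $N'$ has codimension $2$. As $\ell'$ is injective on $A_{k-1}$, we have $\ell'X'=X$, and so $N_0\subseteq N'$. Hence $N'$ is spanned by $N_0$ and $\ell'$.

Let $\xi_1,\xi_2,\xi_3$ be a basis of $N_0^\perp$ over $\F$. Then $e'$ is proportional over $\F(p')$ to
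\[\ell'(\xi_1)\,\xi_2\wedge\xi_3+\ell'(\xi_2)\,\xi_3\wedge\xi_1+\ell'(\xi_3)\,\xi_1\wedge\xi_2,\]
whose entries are linear in $p'$. The entries of $e'$ have no common factor in $\F[p']$, by Gauss's lemma and the invariance of greatest common divisors under field extension. So they have degree $\leq1$ in $p'$. That is, $e$ has degree $\leq1$ in row $0$ of $p$. Permuting the rows of $p$ does not change $N$, so the same holds for every row. Thus each $e_{vw}$ has total degree at most $d+1$.

\emph{Columns.} Fix $u\in V$ and multiply column $u$ of $p$ by a new indeterminate $\lambda$. Since $I_\Delta$ is a monomial ideal, the effect on $N^\perp$ is to divide the $u$-th coordinate by $\lambda$. Let $\delta_{vw}$ be $1$ if $u\in\{v,w\}$ and $0$ otherwise. The substituted vector $e$ is then proportional to $(\lambda^{-\delta_{vw}}e_{vw})$. Neither vector has a common factor in $\Q[p,\lambda^{\pm1}]$, so the ratio is a unit of this ring. Hence there is an integer $D_u$ such that every nonzero $e_{vw}$ is homogeneous of degree $D_u-\delta_{vw}$ in column $u$.

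It follows that $D_u\geq0$ for all $u$. If $u\in W$, then some $e_{uw}$ is nonzero, so $D_u\geq1$. A nonzero $e_{vw}$ has total degree $\sum_uD_u-2$. Therefore $|W|\leq\sum_uD_u\leq d+3$.
\end{proof}

To find the three factors we use the GM-MDS theorem in the following form. For a set $G$ with $|G|\leq k$, put $\mu(G)=k+1-|G|$.

\begin{theorem}[{\cite[Theorem 1.7]{Lovett}; see also \cite{YH}}]\label{thm:MDS}
Let $\alpha_v$ be algebraically independent over $\Q$. For $|G|\leq k$, let $Y(G)$ be the $\mu(G)$-dimensional space of forms of degree $k$ in $s_1,s_2$ that are divisible by $\prod_{v\in G}(s_1-\alpha_vs_2)$. Suppose sets $G_1,\dots,G_m$ of size $\leq k$ satisfy $\sum_{i\in I}\mu(G_i)\leq\mu(\bigcap_{i\in I}G_i)$ for all nonempty $I\subseteq\{1,\dots,m\}$. Then the sum $Y(G_1)+\dots+Y(G_m)$ is direct.
\end{theorem}

\begin{lemma}\label{lem:triple}
If $r=2$ and $\Delta$ has no missing $k$-face, then $\Delta$ contains the $k$-skeleton of a sphere of type \textup{(III)}.
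\end{lemma}

\begin{proof}
Let $W$ be as in Lemma~\ref{lem:support}, so $|W|=2k+3$. Put $P_W=P/(x_v:v\notin W)$ and $Q=P_W/(\Theta,\ell)$. Then $Q$ is a polynomial ring in two of the variables, and the other $x_v$, $v\in W$, are combinations of these two with algebraically independent coefficients. After a field extension and a generic change of coordinates, the $x_v$ become nonzero multiples of forms $s_1-\alpha_vs_2$ as in Theorem~\ref{thm:MDS}. So that theorem applies to the spaces $Y(G)=x_GQ_{k-|G|}$.

By the definition of $W$, $R(\Delta[W])_k=R_k$. Thus $Y=\ker(Q_k\to R(\Delta[W])_k)$ is a hyperplane in $Q_k$ and has dimension $k$. It is the sum of the $Y(G)$ over the nonfaces $G\subseteq W$ of $\Delta$ of size $\leq k$. Let $\tau_1,\dots,\tau_m$ be the minimal sets among \emph{all} $G\subseteq W$ with $|G|\leq k$ and $Y(G)\subseteq Y$. Then $Y=\sum_iY(\tau_i)$. Writing $\tau_I=\bigcap_{i\in I}\tau_i$, we claim that
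\begin{equation}\label{eq:strict}
\sum_{i\in I}\mu(\tau_i)<\mu(\tau_I)\qquad\text{whenever }|I|\geq2.
\end{equation}

Suppose $I$ is a minimal counterexample, and fix $j\in I$. By minimality, the number $\mu_0=\mu(\tau_I)-\sum_{i\in I\setminus j}\mu(\tau_i)$ satisfies $0\leq\mu_0\leq\mu(\tau_j)$. Modify the family $(\tau_i)_{i\in I}$ as follows. If $\mu_0=0$, discard $\tau_j$. Otherwise add new elements to $\tau_j$, with new indeterminates $\alpha_v$, until its $\mu$-value is $\mu_0$. The modified family satisfies the hypothesis of Theorem~\ref{thm:MDS}. Its spaces lie in $Y\cap Y(\tau_I)$, and their dimensions add up to $\mu(\tau_I)$. Hence $Y(\tau_I)\subseteq Y$. This contradicts the minimality of the $\tau_i$ and proves \eqref{eq:strict}.

By Theorem~\ref{thm:MDS}, and by \eqref{eq:strict} with $|I|=2$,
\begin{equation}\label{eq:direct}
Y=\bigoplus_{i=1}^mY(\tau_i),\qquad\sum_{i=1}^m\mu(\tau_i)=k,\qquad|\tau_i\cup\tau_j|\geq k+2\quad(i\neq j).
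\end{equation}
Let $\Sigma$ be the complex of subsets of $W$ that contain no $\tau_i$. Its faces of size $\leq k$ lie in $\Delta$. Since $\Delta$ has no missing $k$-face, $\skel_k(\Sigma)\subseteq\Delta$. Also $R(\Sigma)_k=Q_k/Y$ is one-dimensional.

\emph{We have $m\leq3$.} Let $H_1(-)$ denote first Koszul homology with respect to $(\Theta,\ell)$, and let $\mathfrak b=(x_{\tau_1},\dots,x_{\tau_m})\subseteq P_W$. As $(\Theta,\ell)$ is regular on $P_W$,
\[H_1(\F[\Sigma])=\ker\big(\mathfrak b/(\Theta,\ell)\mathfrak b\to Q\big).\]
By \eqref{eq:direct}, the generators of $\mathfrak b$ have no syzygy of degree $\leq k+1$. So in degree $j\leq k+1$ this map is $\bigoplus_iQ_{j-|\tau_i|}\to Q_j$. For $j=k$ it is injective. For $j=k+1$ its source has dimension $k+m$ and its target has dimension $k+2$. Thus
\[H_1(\F[\Sigma])_k=0,\qquad\dim H_1(\F[\Sigma])_{k+1}\geq m-2.\]
The module $M=\ker(\F[\Delta\cup\Sigma]\to\F[\Sigma])$ is generated in degrees $\leq k$. Since $\Delta\cup\Sigma$ and $\Delta$ have the same $k$-skeleton, for $j\leq k+1$ there is an exact sequence
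\[H_1(\F[\Delta])_j\to H_1(\F[\Sigma])_j\to\big(M/(\Theta,\ell)M\big)_j\to R_j\to R(\Sigma)_j\to0.\]
Taking $j=k$ shows that $M/(\Theta,\ell)M$ vanishes in degree $k$, and hence also in degree $k+1$. Therefore $H_1(\F[\Sigma])_{k+1}$ is a quotient of $H_1(\F[\Delta])_{k+1}=\ker(\ell:A_k\to A_{k+1})$, which is one-dimensional. So $m\leq3$.

\emph{The $\tau_i$ cover $W$.} If $v\in W$ lies in no $\tau_i$, then $\Sigma$ is a cone with apex $v$. Since $\skel_k(\Sigma)\subseteq\Delta$, we get $\skel_{k-1}(\Sigma)\subseteq\st(v,\Delta)$. Then $R(\st(v,\Delta))_k$ surjects onto $R(\Sigma)_k\neq0$, contrary to Lemma~\ref{lem:star}.

These two facts and \eqref{eq:direct} give
\[2k+3=|W|\leq\sum_{i=1}^m|\tau_i|=m(k+1)-k\leq2k+3.\]
So $m=3$, and the $\tau_i$ partition $W$. Each has size at most $k$, and thus $\Sigma=\partial\overline{\tau_1}*\partial\overline{\tau_2}*\partial\overline{\tau_3}$ is of type (III).
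\end{proof}

By Lemma~\ref{lem:skeleton}, $\Delta$ is $(k-1)$-stacked over this $\Sigma$. This completes the proofs of Proposition~\ref{prop:top} and Theorem~\ref{thm:main}.

\section{Proof of the second and third main results}

The following theorem contains both main theorems of \cite{NZ}, together with the case they leave open.

\begin{theorem}\label{thm:prime}
Let $k\geq2$, $d\geq2k$, and $\Delta\in S(d-k,d-1)$. Then $g_k(\Delta)=1$ if and only if $\Delta\in\J(k,d)$. In particular, a sphere in $S(k-1,2k-1)$ has $g_k=1$ if and only if it is a join of three boundaries of simplices.
\end{theorem}

\begin{proof}
One direction is \eqref{eq:joins}. For the other, let $B$, $z$ and $\Sigma\in\J(k,d)$ be given by Theorem~\ref{thm:main}. A minimal interior face of $B$ other than $\{z\}$ does not contain $z$, so it would be a missing face of $\Delta$ of dimension greater than $d-k$. Hence every interior face, and so every facet, contains $z$. Thus $B=z*\Sigma$ and $\Delta=\Sigma$. When $d=2k$, type (II) does not occur and every sphere of type (I) has a missing $k$-face. This gives the last assertion.
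\end{proof}

For a sphere $\Delta$ with $g_k=1$, \cite[Conjecture 6.1]{NZ} asks for a $d$-dimensional cell complex $\mathcal C$ with four properties:
\begin{itemize}
\item[(C1)] every cell of dimension $\leq d-k$ belongs to $\Delta$, and every cell but one exceptional $d$-cell is a simplex;
\item[(C2)] the exceptional cell is a homology ball, bounded by a member of $S(d-k,d-1)$ with $g_k=1$;
\item[(C3)] the intersection of any two cells is a face of both;
\item[(C4)] $\mathcal C$ is a homology $d$-ball with boundary $\Delta$.
\end{itemize}

\begin{theorem}\label{thm:conj}
Let $k\geq2$ and $d\geq2k$. Every $(d-1)$-sphere with $g_k=1$ admits a complex satisfying \textup{(C1)}, \textup{(C2)} and \textup{(C4)}. If $k\geq3$, some $(d-1)$-sphere with $g_k=1$ and $d+3$ vertices admits no complex satisfying all of \textup{(C1)--(C4)}.
\end{theorem}

\begin{proof}
Take $B$ and $z$ from Theorem~\ref{thm:main}. The faces of $B$ not containing $z$, together with the single cell $\st(z,B)$, satisfy (C1), (C2) and (C4).

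Now let $k\geq3$. Take disjoint sets $\tau,\rho,\varepsilon$ of sizes $d-k+1$, $k$ and $2$. The sphere $\Sigma=\partial\overline\tau*\partial\overline\rho*\partial\overline\varepsilon$ is of type (I). Choose $v\in\tau$ and $v'\in\rho$, and let $G=(\tau\setminus v)\cup(\rho\setminus v')$. This is a $(d-2)$-face of $\Sigma$ with link $\partial\overline\varepsilon$. Glue the $d$-simplex $\overline{G\cup\varepsilon}$ to $z*\Sigma$ along the two facets of $\Sigma$ that contain $G$. The result is a ball, whose boundary $\Delta$ is obtained from $\Sigma$ by a bistellar flip.

Every interior face of this ball contains $z$ or $G$, and $\dim G=d-2>d-k$. So $g_k(\Delta)=1$ by Theorem~\ref{thm:main}. Also $\Delta\notin S(d-k,d-1)$, because $G$ is a missing face. Note that $\rho$ and $\varepsilon\cup v$ are disjoint nonfaces of $\Delta$ of size at most $k$.

Suppose $\mathcal C$ satisfies (C1)--(C4), and let $\Sigma'$ bound its exceptional cell. By (C1), $\mathcal C$ has the same $d+3$ vertices as $\Delta$. Assume that $\Sigma'$ omits one of them. Since $g_k(\Sigma')=1$, it then has exactly $d+2$ vertices, so $R(\Sigma')\cong\F[x]/(x^j)$, where $j$ is the least size of a missing face of $\Sigma'$. This forces $j>k$. But the vertex set of $\Sigma'$ contains $\rho$ or $\varepsilon\cup v$, and by (C1) neither set is a face of $\Sigma'$. This is a contradiction.

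So the exceptional cell contains all vertices. Any other $d$-cell would be a simplex with all its vertices in the exceptional cell, which violates (C3). Hence $\Delta=\Sigma'\in S(d-k,d-1)$, again a contradiction.
\end{proof}

\section{Open problems}

Conjecture 6.1 of \cite{NZ} further predicts that the exceptional cell is polytopal when $\Delta$ is. For the cell in Theorem~\ref{thm:conj} this is automatic in types (II) and (III). By Steinitz's theorem it also holds in type (I) when $k\leq3$. We have not settled the remaining case.

\begin{question}
Let $k\geq4$, and let $\Delta$ be a polytopal sphere that is $(k-1)$-stacked over $\partial\sigma^{d-k}*\Gamma$. Is $\Gamma$ polytopal?
\end{question}

Lemmas~\ref{lem:commuting} and~\ref{lem:skeleton} hold for any value of $g_k$. The commutator arguments of Section~4, on the other hand, depend on $\ell A_{k-1}$ being a hyperplane.

\begin{question}
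For $k\geq3$, is there an analogue of Theorem~\ref{thm:main} for spheres with $g_k=2$, using at most two interior vertices?
\end{question}

{\small
\begin{thebibliography}{99}

\bibitem{Adiprasito} K.~Adiprasito, Combinatorial Lefschetz theorems beyond positivity, arXiv:1812.10454.

\bibitem{APP} K.~Adiprasito, S.~A.~Papadakis, and V.~Petrotou, Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles, arXiv:2101.07245.

\bibitem{CF} R.~E.~Curto and L.~A.~Fialkow, Solution of the truncated complex moment problem for flat data, \emph{Mem. Amer. Math. Soc.} 119 (1996).

\bibitem{DST} I.~Degani, J.~Schiff, and D.~J.~Tannor, Commuting extensions and cubature formulae, \emph{Numer. Math.} 101 (2005), 479--500.

\bibitem{Kalai} G.~Kalai, Rigidity and the lower bound theorem I, \emph{Invent. Math.} 88 (1987), 125--151.

\bibitem{KX} K.~Karu and E.~Xiao, On the anisotropy theorem of Papadakis and Petrotou, \emph{Algebr. Comb.} 6 (2023); arXiv:2204.07758.

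\bibitem{LM} M.~Laurent and B.~Mourrain, A sparse flat extension theorem for moment matrices, arXiv:0812.2563.

\bibitem{Lee} C.~W.~Lee, P.L.-spheres, convex polytopes, and stress, \emph{Discrete Comput. Geom.} 15 (1996), 389--421.

\bibitem{Lovett} S.~Lovett, MDS matrices over small fields: a proof of the GM-MDS conjecture, \emph{Proc. 59th IEEE FOCS} (2018); arXiv:1803.02523.

\bibitem{MW} P.~McMullen and D.~W.~Walkup, A generalized lower-bound conjecture for simplicial polytopes, \emph{Mathematika} 18 (1971), 264--273.

\bibitem{MN} S.~Murai and E.~Nevo, On the generalized lower bound conjecture for polytopes and spheres, \emph{Acta Math.} 210 (2013), 185--202.

\bibitem{NN} E.~Nevo and E.~Novinsky, A characterization of simplicial polytopes with $g_2=1$, \emph{J. Combin. Theory Ser. A} 118 (2011), 387--395.

\bibitem{NZ} I.~Novik and H.~Zheng, Simplicial spheres with $g_k=1$, arXiv:2601.10072.

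\bibitem{NZ2} I.~Novik and H.~Zheng, Lower bounds on the $g$-numbers of spheres without large missing faces, arXiv:2604.16905.

\bibitem{PP} S.~A.~Papadakis and V.~Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.

\bibitem{Stanley80} R.~P.~Stanley, The number of faces of a simplicial convex polytope, \emph{Adv. Math.} 35 (1980), 236--238.

\bibitem{Stanley96} R.~P.~Stanley, \emph{Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem{Thomas} T.~Y.~Thomas, Riemann spaces of class one and their characterization, \emph{Acta Math.} 67 (1936), 169--211.

\bibitem{YH} H.~Yildiz and B.~Hassibi, Optimum linear codes with support-constrained generator matrices over small fields, \emph{IEEE Trans. Inform. Theory} 65 (2019), 7868--7875.

\end{thebibliography}
}
\end{document}
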